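\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Uu}{\mathscr{U}}

\begin{document}
\title[The Monomial Basis Projection and Hilbert's inequality]
{The Monomial Basis Projection and Hilbert's inequality}
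\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chakrabarti and Edholm proved that the Monomial Basis Projection of a monomial polyhedron is absolutely bounded on $L^p$ for $1<p<\infty$.
We give a short proof, based on one Fourier transform and Hilbert's integral inequality.
It allows the defining monomials to have real exponents, and bounds the norm in terms of $p$ and the dimension alone.
For $p\geq 2$ the bound is exact.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Bergman projection on monomial polyhedra}\label{SS:polyhedra}
For a domain $\Omega\subset\C^n$, let $A^p(\Omega)$ be the closed subspace of holomorphic functions in $L^p(\Omega)$.
The first candidate for a bounded projection of $L^p(\Omega)$ onto $A^p(\Omega)$ is the Bergman projection, but on nonsmooth domains it often fails to be one.

A well-studied family of examples is formed by the \emph{monomial polyhedra}.
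These are the bounded domains
\begin{equation}\label{E:polyhedron}
\Uu=\left\{z\in\C^n:\ \big|z_1^{b_{j1}}\cdots z_n^{b_{jn}}\big|<1,\quad 1\leq j\leq n\right\},
\end{equation}
where $B=(b_{j\ell})$ is an $n\times n$ integer matrix.
Bender, Chakrabarti, Edholm and Mainkar \cite{bcem} determined the $p$ for which the Bergman projection of $\Uu$ is $L^p$-bounded.
They form an interval around $2$ which shrinks as the arithmetic complexity of $B$ grows.
On the generalized Hartogs triangle $\h_\gamma=\{|z_1|^\gamma<|z_2|<1\}$ with irrational $\gamma>0$, only $p=2$ survives (see \cite{EM17}).

\subsection{Notation and conventions}\label{SS:notation}
\begin{enumerate}[wide]
\item We fix $1<p<\infty$ and put $q=p/(p-1)$.
We write $\R^n_+=(0,\infty)^n$, and give the torus $\T^n=(\R/2\pi\Z)^n$ its Haar probability measure $dm$.
Lebesgue measure on $\C^n$ is $dV$.

\item Let $Z=\{z\in\C^n: z_1\cdots z_n=0\}$.
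From now on $B$ is any invertible \emph{real} $n\times n$ matrix, and $\Uu$ is any Reinhardt domain such that
\begin{equation}\label{E:domain}
\Uu\setminus Z=\left\{z\in\C^n\setminus Z:\ |z_1|^{b_{j1}}\cdots|z_n|^{b_{jn}}<1,\quad 1\leq j\leq n\right\}.
\end{equation}
Every monomial polyhedron is of this kind.
Indeed, if the matrix in \eqref{E:polyhedron} were singular, the logarithmic image of $\Uu\setminus Z$ would contain a line, and $\Uu$ would be unbounded.

\item For $\alpha\in\Z^n$ let $e_\alpha(z)=z_1^{\alpha_1}\cdots z_n^{\alpha_n}$.
The index $\alpha$ is \emph{$p$-allowable} if $e_\alpha\in A^p(\Uu)$, and $\cs_p$ is the set of such indices.
The norm of $L^p(\Uu)$ is written $\norm{\cdot}_p$.

\item If $p<2$, let $J$ be the set of those $\ell$ for which $\Uu$ meets the hyperplane $\{z_\ell=0\}$.
If $p\geq2$, let $J=\varnothing$.
In either case $|J|\leq n$.
\end{enumerate}

\subsection{The Monomial Basis Projection and its kernel}
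In \cite{CE24}, Chakrabarti and Edholm replace the Bergman projection by an operator adapted to $p$.
For $\alpha\in\cs_p$, the functional $a_\alpha$ which sends $f\in A^p(\Uu)$ to its $\alpha$-th Laurent coefficient has a norm-preserving extension $\wt a_\alpha$ to $L^p(\Uu)$, unique because $L^q$ is strictly convex.
Their \emph{Monomial Basis Projection} (MBP) is
\begin{equation}\label{E:MBP}
\bm{P}_pf=\lim_{N\to\infty}\sum_{\alpha\in\cs_p\cap[-N,N]^n}\wt a_\alpha(f)\,e_\alpha,
\end{equation}
provided that this norm limit defines a bounded projection of $L^p(\Uu)$ onto $A^p(\Uu)$.
The associated \emph{Monomial Basis Kernel} and absolute operator are
\begin{equation}\label{E:MBK}
K_p(z,w)=\sum_{\alpha\in\cs_p}\frac{e_\alpha(z)\,\ol{e_\alpha(w)}\,|e_\alpha(w)|^{p-2}}{\norm{e_\alpha}_p^p},
\qquad
\bm{P}_p^+f(z)=\int_\Uu\abs{K_p(z,w)}f(w)\,dV(w).
\end{equation}
Since $Z$ is a null set, only points $z,w\in\Uu\setminus Z$ matter here.

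\subsection{Absolute boundedness}
The main result of \cite{CE24} (Theorem~1.15 in the arXiv version) states that $\bm{P}^+_p$ is bounded on $L^p(\Uu)$ for every monomial polyhedron and every $1<p<\infty$.
We prove it in the following stronger form.

\begin{theorem}\label{T:main}
Let $1<p<\infty$, and let $\Uu\subset\C^n$ be a monomial polyhedron or, more generally, a Reinhardt domain satisfying \eqref{E:domain}.
Then for all $f\in L^p(\Uu)$,
\[
\norm{\bm{P}_p^+f}_p\leq 2^{|J|}\,C_p^n\,\norm{f}_p,
\qquad\text{where}\quad
C_p=\frac{p^{1/p}q^{1/q}}{2}\cdot\frac{\pi}{\sin(\pi/p)}.
\]
\end{theorem}

The whole proof is in Section~\ref{S:proof}, and uses no result of \cite{CE24}.
In logarithmic coordinates, $K_p$ is a convolution kernel in the angles.
Its Fourier coefficients are values of a product of functions $\max(x,0)e^{-s_jx}$, and this bounds its $L^1$-norm on the torus by $1/(s_1\cdots s_n)$.
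What remains in the radial variables is Hilbert's inequality.

Section~\ref{S:complements} contains two complements.
We show there that the constant is exact when $p\geq2$, and we deduce the following extension of \cite[Corollary~1.16]{CE24}.

\begin{corollary}\label{C:MBP}
On every domain as in Theorem~\ref{T:main}, the MBP exists and is given by integration against $K_p$.
In particular this holds on $\h_\gamma$ for all real $\gamma>0$.
\end{corollary}

\subsection{Earlier work}
The only previous proof of absolute boundedness known to us is the original one, with which we compare ours in Section~\ref{S:comparison}.
The tools used below are classical.
Lemma~\ref{L:torus} rests on the periodization principle behind the Poisson summation formula (see \cite[Chapter~VII]{SW71}), and Fu \cite{Fu01} used that formula to relate the Bergman kernels of Reinhardt domains to those of tube domains.
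Reducing a Bergman-type operator to a Hilbert-type operator through the inequalities of Young and Minkowski is also a known device; see \cite{BS15} for the half-plane and \cite[Section~4]{Zey26} for certain Reinhardt domains.
Norms of monomials on several families of monomial polyhedra are computed in \cite[Section~4]{BG26}.
Our contribution is the observation that these tools apply to the series \eqref{E:MBK} as it stands, so that it never has to be summed.

\section{Logarithmic coordinates and absolute boundedness}\label{S:proof}

\subsection{The kernel as a convolution}
Parametrize $\Uu\setminus Z$ by $(u,\theta)\in\R^n_+\times\T^n$, where
\[
u=-B\,(\log|z_1|,\dots,\log|z_n|)^T,\qquad \theta=(\arg z_1,\dots,\arg z_n).
\]
With $\rho(z)=|z_1\cdots z_n|^2$ and $c=(2\pi)^n/\abs{\det B}$, we have
\begin{equation}\label{E:volume}
dV=c\,\rho\,du\,dm(\theta).
\end{equation}
For $\alpha\in\Z^n$, put $\xi(\alpha)=(B^T)^{-1}\big(\alpha_1+\tfrac2p,\dots,\alpha_n+\tfrac2p\big)^T$, so that
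\begin{equation}\label{E:monomial}
e_\alpha(z)=\rho(z)^{-1/p}\,e^{-\xi(\alpha)\cdot u+i\alpha\cdot\theta}.
\end{equation}
Thus $\norm{e_\alpha}_p^p=c\int_{\R^n_+}e^{-p\,\xi(\alpha)\cdot u}\,du$, that is,
\begin{equation}\label{E:norm}
\frac{1}{\norm{e_\alpha}_p^p}=\frac{p^n}{c}\prod_{j=1}^n\max(\xi_j(\alpha),0),
\end{equation}
where both sides are zero if $e_\alpha\notin L^p(\Uu)$.
For $s\in\R^n_+$ define
\[
h_s(x)=\prod_{j=1}^n\max(x_j,0)\,e^{-s_jx_j}\quad(x\in\R^n),
\qquad
k_s(\theta)=\sum_{\alpha\in\cs_p}h_s(\xi(\alpha))\,e^{i\alpha\cdot\theta}.
\]
The function $h_s$ decays exponentially and $\xi(\Z^n)$ is a translate of a lattice.
Hence $\sum_{\alpha\in\Z^n}h_s(\xi(\alpha))$ converges, locally uniformly in $s$.
If $z$ and $w$ have coordinates $(u,\theta)$ and $(v,\phi)$, then inserting \eqref{E:monomial} and \eqref{E:norm} in \eqref{E:MBK} gives
\begin{equation}\label{E:kernel}
K_p(z,w)=\frac{p^n}{c}\,\rho(z)^{-1/p}\rho(w)^{-1/q}\;k_{u+(p-1)v}(\theta-\phi).
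\end{equation}
In particular the series for $K_p$ converges locally normally on $(\Uu\setminus Z)^2$.

\subsection{An estimate on the torus}
We need only one fact about $k_s$.

\begin{lemma}\label{L:torus}
For every $s\in\R^n_+$ we have $\displaystyle\norm{k_s}_{L^1(\T^n)}\leq 2^{|J|}\prod_{j=1}^n\frac{1}{2s_j}$.
\end{lemma}

\begin{proof}
First consider the sum over all indices, $k_s^*(\theta)=\sum_{\alpha\in\Z^n}h_s(\xi(\alpha))e^{i\alpha\cdot\theta}$.
Since $\int_0^\infty xe^{-\sigma x}e^{ixy}\,dx=(\sigma-iy)^{-2}$ for $\sigma>0$, and $h_s$ is continuous, Fourier inversion gives for every $x\in\R^n$
\[
h_s(x)=\int_{\R^n}g_s(y)\,e^{-ix\cdot y}\,dy,
\qquad
g_s(y)=\prod_{j=1}^n\frac{1}{2\pi(s_j-iy_j)^2}.
\]
Let $\mu$ be the image of the finite complex measure $e^{-i\xi(0)\cdot y}g_s(y)\,dy$ under the map $\R^n\to\T^n$, $y\mapsto B^{-1}y \bmod 2\pi$.
As $\xi(\alpha)\cdot y=\alpha\cdot B^{-1}y+\xi(0)\cdot y$, we get
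\[
\int_{\T^n}e^{-i\alpha\cdot\theta}\,d\mu(\theta)=h_s(\xi(\alpha)),\qquad\alpha\in\Z^n.
\]
So $\mu$ and $k_s^*\,dm$ have the same Fourier coefficients, and are equal.
Taking the image of a measure does not increase its total variation, whence
\begin{equation}\label{E:full-sum}
\norm{k_s^*}_{L^1(\T^n)}\leq\norm{g_s}_{L^1(\R^n)}
=\prod_{j=1}^n\int_\R\frac{dy}{2\pi(s_j^2+y^2)}=\prod_{j=1}^n\frac1{2s_j}.
\end{equation}

By \eqref{E:norm}, the nonzero terms of $k_s^*$ are those with $e_\alpha\in L^p(\Uu)$.
It remains to discard the ones for which $e_\alpha$ has a pole in $\Uu$, i.e., for which $\alpha_\ell<0$ for some $\ell$ such that $\Uu$ meets $\{z_\ell=0\}$.
In that case the open set $\Uu$ contains a point at which only the $\ell$-th coordinate vanishes, and integrability of $|e_\alpha|^p$ near this point requires $p\alpha_\ell>-2$.
This forces $\alpha_\ell=-1$ and $p<2$.
Therefore $k_s$ arises from $k_s^*$ by deleting, for each $\ell\in J$, the terms with $\alpha_\ell=-1$.
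In other words,
\[
k_s=\Big(\prod_{\ell\in J}(I-\Pi_\ell)\Big)k_s^*,
\qquad
\Pi_\ell F(\theta)=\int_0^{2\pi}F(\theta_1,\dots,\theta_\ell+t,\dots,\theta_n)\,e^{it}\,\frac{dt}{2\pi}.
\]
Each $\Pi_\ell$ is a contraction of $L^1(\T^n)$, so the lemma follows from \eqref{E:full-sum}.
\end{proof}

\subsection{Hilbert's inequality}
The last step is the usual dilation proof of Hilbert's inequality (see \cite[Chapter~IX]{HLP}), carried out in $n$ variables.

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume $f\geq0$.
Regard $F=\rho^{1/p}f$ and $G=\rho^{1/p}\bm{P}_p^+f$ as functions on $\R^n_+\times\T^n$.
By \eqref{E:volume} and \eqref{E:kernel}, all powers of $\rho$ cancel, and
\begin{equation}\label{E:conjugated}
G(u,\theta)=p^n\int_{\R^n_+}\int_{\T^n}\abs{k_{u+(p-1)v}(\theta-\phi)}F(v,\phi)\,dm(\phi)\,dv.
\end{equation}
Let $\Psi(v)=\norm{F(v,\cdot)}_{L^p(\T^n)}$.
Minkowski's integral inequality, Young's inequality on $\T^n$ and Lemma~\ref{L:torus} give $\norm{G(u,\cdot)}_{L^p(\T^n)}\leq2^{|J|}\bm{H}\Psi(u)$, where
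\begin{equation}\label{E:Hilbert}
\bm{H}\Psi(u)=\Big(\frac p2\Big)^n\int_{\R^n_+}\frac{\Psi(v)\,dv}{\prod_j(u_j+(p-1)v_j)}
=\Big(\frac p2\Big)^n\int_{\R^n_+}\frac{\Psi(t_1u_1,\dots,t_nu_n)\,dt}{\prod_j(1+(p-1)t_j)}.
\end{equation}
The dilation $u\mapsto(t_1u_1,\dots,t_nu_n)$ multiplies the $L^p(\R^n_+)$-norm of $\Psi$ by $(t_1\cdots t_n)^{-1/p}$.
By Minkowski's inequality again, the norm of $\bm{H}$ on $L^p(\R^n_+)$ is at most
\[
\left(\frac p2\int_0^\infty\frac{t^{-1/p}\,dt}{1+(p-1)t}\right)^n
=\left(\frac{p}{2(p-1)^{1/q}}\cdot\frac{\pi}{\sin(\pi/p)}\right)^n=C_p^n.
\]
Using \eqref{E:volume} once more, we conclude that
\[
\norm{\bm{P}_p^+f}_p=c^{1/p}\norm{G}_{L^p(\R^n_+\times\T^n)}
\leq 2^{|J|}C_p^n\,c^{1/p}\norm{\Psi}_{L^p(\R^n_+)}=2^{|J|}C_p^n\norm{f}_p.\qedhere
\]
\end{proof}

\section{Two complements}\label{S:complements}

\subsection{Existence of the projection}
We use M.~Riesz's theorem in the following form: for $1<p<\infty$, the square partial sum operators of Fourier series are uniformly bounded on $L^p(\T^n)$ and converge strongly to the identity.
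Its application to Laurent series in $A^p$ follows \cite{Zhu91,CEM19}, and formula \eqref{E:extension} is from \cite[Section~3]{CE24}.

\begin{proof}[Proof of Corollary~\ref{C:MBP}]
For $\alpha\in\Z^n$, define a contraction of $L^p(\Uu)$ by
\[
R_\alpha f(z)=\int_{\T^n}f(e^{i\phi_1}z_1,\dots,e^{i\phi_n}z_n)\,e^{-i\alpha\cdot\phi}\,dm(\phi).
\]
Riesz's theorem on each torus, with dominated convergence in $u$, shows that
\begin{equation}\label{E:Riesz}
f=\lim_{N\to\infty}\sum_{\alpha\in\Z^n\cap[-N,N]^n}R_\alpha f\quad\text{in norm, for every } f\in L^p(\Uu).
\end{equation}
If $f\in A^p(\Uu)$, then $R_\alpha f\in A^p(\Uu)$ is the $\alpha$-th term of the Laurent series of $f$.
It thus equals $a_\alpha(f)e_\alpha$ for $\alpha\in\cs_p$, and is zero otherwise.
Next, for $\alpha\in\cs_p$,
\begin{equation}\label{E:extension}
\wt a_\alpha(f)=\frac{1}{\norm{e_\alpha}_p^p}\int_\Uu f\,\ol{e_\alpha}\,|e_\alpha|^{p-2}\,dV,\qquad f\in L^p(\Uu).
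\end{equation}
Indeed, integrating in the angles first shows that the right side equals $a_\alpha(f)$ on $A^p(\Uu)$.
By H\"older's inequality its norm is at most $1/\norm{e_\alpha}_p$, which is at most $\norm{a_\alpha}$ since $a_\alpha(e_\alpha)=1$.

Let $\bm{Q}$ be the integral operator with kernel $K_p$, which is bounded on $L^p(\Uu)$ by Theorem~\ref{T:main}.
For $f\in C_c(\Uu\setminus Z)$, termwise integration shows that $R_\alpha\bm{Q}f$ equals $\wt a_\alpha(f)e_\alpha$ for $\alpha\in\cs_p$, and is zero otherwise.
By density this holds for all $f\in L^p(\Uu)$.
Applying \eqref{E:Riesz} to $\bm{Q}f$, we see that the limit \eqref{E:MBP} exists and equals $\bm{Q}f$, which therefore lies in $A^p(\Uu)$.
Applying \eqref{E:Riesz} to $f\in A^p(\Uu)$ then gives $\bm{Q}f=f$.
\end{proof}

\subsection{The exact norm}
When no poles have to be discarded, the estimates of Section~\ref{S:proof} lose nothing.

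\begin{proposition}\label{P:sharp}
If $p\geq2$, or if $\Uu\cap Z=\varnothing$, then the norm of $\bm{P}_p^+$ on $L^p(\Uu)$ equals $C_p^n$.
\end{proposition}

\begin{proof}
Here $J=\varnothing$, so $k_s=k_s^*$ and only the lower bound is needed.
Substituting $\theta=\eps B^{-1}y$ and using $h_{\eps s}(x)=\eps^{-n}h_s(\eps x)$, we find
\[
\eps^n\norm{k_{\eps s}}_{L^1(\T^n)}
=\frac{1}{(2\pi)^n}\int_{\eps^{-1}B[-\pi,\pi]^n}
\bigg|\frac{\eps^n}{\abs{\det B}}\sum_{x\in\eps\xi(\Z^n)}h_s(x)e^{ix\cdot y}\bigg|\,dy.
\]
Inside the modulus is a Riemann sum, which tends to $\int h_s(x)e^{ix\cdot y}\,dx=(2\pi)^ng_s(y)$ as $\eps\to0^+$.
By Fatou's lemma,
\[
\liminf_{\eps\to0^+}\eps^n\norm{k_{\eps s}}_{L^1(\T^n)}\geq\norm{g_s}_{L^1(\R^n)}=\prod_{j=1}^n\frac1{2s_j}.
\]
Given $0\leq\Psi\in L^p(\R^n_+)$, take $F(v,\phi)=\Psi(v/\eps)$ in \eqref{E:conjugated}.
The function
\[
u\longmapsto G(\eps u,\theta)=p^n\int_{\R^n_+}\eps^n\norm{k_{\eps(u+(p-1)v)}}_{L^1(\T^n)}\Psi(v)\,dv
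\]
has $L^p(\R^n_+)$-norm at most $\|\bm{P}_p^+\|\norm{\Psi}_{L^p(\R^n_+)}$.
Two more applications of Fatou's lemma give $\norm{\bm{H}}\leq\|\bm{P}_p^+\|$.
Finally, the kernel $1/(x+y)$ has norm exactly $\pi/\sin(\pi/p)$ on $L^p(0,\infty)$ (see \cite[Chapter~IX]{HLP}).
Testing \eqref{E:Hilbert} on products of functions of one variable therefore gives $\norm{\bm{H}}\geq C_p^n$.
\end{proof}

\begin{remark}
Since $K_2$ is the Bergman kernel, the absolute Bergman operator of every monomial polyhedron in $\C^n$ has $L^2$-norm $\pi^n$.
For the disc this value is known; see e.g.\ \cite{LPZ17}.
\hfill$\lozenge$
\end{remark}

\section{Comparing the two proofs}\label{S:comparison}

\subsection{The role of integer exponents}
The proof in \cite[Sections~4--6]{CE24} starts from the representation in \cite{bcem} of $\Uu$ as a finite quotient of a product of discs and punctured discs.
It establishes transformation laws for the kernel and for the absolute operator, using two kinds of pullback.
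The invariant part of a weighted kernel on the cover is then split along the cosets of a sublattice of $\Z^n$.
Each piece is summed in closed form, and is estimated by Schur's test and an inequality of Forelli--Rudin type.

The covering and the splitting both require integer exponents, and the number of pieces depends on $B$.
None of these steps occurs in Section~\ref{S:proof}.
The position of the lattice $\xi(\Z^n)$ affects only a unimodular factor and the map used to define $\mu$, and the bound \eqref{E:full-sum} sees neither.

\subsection{The Bergman projection}
Formula \eqref{E:kernel} also shows where the MBP gains over the Bergman projection.
If we let $K_2$ instead of $K_p$ act on $L^p(\Uu)$, the computation leading to \eqref{E:conjugated} leaves behind the factor $(\rho(z)/\rho(w))^{1/p-1/2}$.
For $p\neq2$ this grows exponentially along some directions of $u-v$, and must be offset by the decay of $k_s$ for large $s$.
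That decay depends on how close the points $\xi(\alpha)\in\R^n_+$ come to the boundary of $\R^n_+$, which is an arithmetic property of $B$.
For $K_p$ the factor is absent, and the scale-invariant bound of Lemma~\ref{L:torus} suffices.

\begin{thebibliography}{BCEM22}

\bibitem[BCEM22]{bcem}
C.~Bender, D.~Chakrabarti, L.~Edholm and M.~Mainkar.
$L^p$-regularity of the Bergman projection on quotient domains.
\emph{Canad. J. Math.}, 74(3):732--772, 2022.

\bibitem[BG26]{BG26}
S.~Bhat and S.~Gehlawat.
Stability of the Monomial Basis Kernel of Reinhardt domains.
arXiv:2605.09390, 2026.

\bibitem[BS15]{BS15}
J.~S. Bansah and B.~F. Sehba.
Boundedness of a family of Hilbert-type operators and of its Bergman-type analogue.
arXiv:1512.02537, 2015.

\bibitem[CE24]{CE24}
D.~Chakrabarti and L.~D. Edholm.
Projections onto $L^p$-Bergman spaces of Reinhardt domains.
\emph{Adv. Math.}, 451:109790, 2024. arXiv:2303.10005.

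\bibitem[CEM19]{CEM19}
D.~Chakrabarti, L.~D. Edholm and J.~D. McNeal.
Duality and approximation of Bergman spaces.
\emph{Adv. Math.}, 341:616--656, 2019.

\bibitem[EM17]{EM17}
L.~D. Edholm and J.~D. McNeal.
Bergman subspaces and subkernels: degenerate $L^p$ mapping and zeroes.
\emph{J. Geom. Anal.}, 27(4):2658--2683, 2017.

\bibitem[Fu01]{Fu01}
S.~Fu.
Transformation formulas for the Bergman kernels and projections of Reinhardt domains.
\emph{Proc. Amer. Math. Soc.}, 129(6):1769--1773, 2001.

\bibitem[HLP52]{HLP}
G.~H. Hardy, J.~E. Littlewood and G.~P\'olya.
\emph{Inequalities}. Second edition, Cambridge University Press, 1952.

\bibitem[LPZ17]{LPZ17}
C.~Liu, A.~Per\"al\"a and L.~Zhou.
Two-sided norm estimates for Bergman-type projections with an asymptotically sharp lower bound.
arXiv:1701.01988, 2017.

\bibitem[SW71]{SW71}
E.~M. Stein and G.~Weiss.
\emph{Introduction to Fourier Analysis on Euclidean Spaces}.
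Princeton University Press, 1971.

\bibitem[Zey26]{Zey26}
Y.~E. Zeytuncu.
Closed $L^p$ intervals for the Bergman projection on Reinhardt domains.
arXiv:2612.51014, 2026.

\bibitem[Zhu91]{Zhu91}
K.~Zhu.
Duality of Bloch spaces and norm convergence of Taylor series.
\emph{Michigan Math. J.}, 38(1):89--101, 1991.

\end{thebibliography}
\end{document}
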